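\documentclass[a4paper,runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\sv}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}

\title{Power Distribution in Simple Games:\\ the Limits of Adding Small Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Limits of Adding Small Agents}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study which distributions of power a voting rule can realize. Alon and Edelman proved that a Banzhaf vector concentrated on $k$ agents is close to the Banzhaf vector of a game with only $k$ agents, and Kurz conjectured in 2012 that the Shapley value has the same property. We prove the conjecture. If the remaining agents have total Shapley value $\eps$, the $\ell_1$ distance is $O(\eps\min\{k,\log(1/\eps)\})$, and both factors are of optimal order. In particular the bound is uniform in $k$, unlike the known bounds for the Banzhaf index.

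We also determine how well the distribution $(\frac34,\frac14,0,\dots,0)$ can be approximated under either index, for every number of agents. This confirms a second conjecture of Kurz, and the same method refutes the Banzhaf part of a third.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Those who write the rules of a committee often have a division of power in mind: states should count according to their populations, or partners according to their investments. The \emph{inverse power index problem} asks for a voting rule whose power distribution is as close as possible to such a target.

For example, suppose that two partners wish to share power in the ratio $3:1$. If they are the only voters, then either one of them is a dictator or they have equal power, and the $\ell_1$ error is at least $\frac12$. A third voter helps. With weights $2,1,1$ and quota $3$ the Shapley values are $(\frac23,\frac16,\frac16)$, and the error drops to $\frac13$. The number of voting rules grows doubly exponentially with the number of voters, so one might expect further voters to drive the error to zero.

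Alon and Edelman~\cite{AE} showed that for the Banzhaf index they cannot. If $k$ large agents hold almost all of the power, then the power vector is close to that of a game played by those $k$ agents alone. Kurz~\cite{Kurz12} conjectured that a similar theorem holds for the Shapley value. He later extended the result of Alon and Edelman to many other indices, but the Shapley value was left open~\cite{Kurz16,Kurz14}.

The earlier proofs declare a coalition of large agents winning if it wins together with at least half of the coalitions of small agents. This rounding is unsuitable for the Shapley value. Suppose that each large agent has a veto, and that two thirds of the many small agents must also agree. The small agents then have total Shapley value about $(2/3)^k$, yet the rounding makes every coalition lose. We replace it by a process in which the small agents hand their votes to other agents at random.

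\paragraph{Our Contributions}
In Section~\ref{sec:few} we introduce this process and prove the conjecture. If the small agents have total Shapley value $\eps$, the process yields a $k$-agent game within distance $(2k+2)\eps$, and this game is weighted whenever the original one is.

That bound says nothing once $k>1/\eps$. In Section~\ref{sec:general} we show that the same process achieves distance $O(\eps\log(1/\eps))$ for every $k$, and that neither bound can be improved by more than a constant factor.

In Section~\ref{sec:two} we return to the two partners. For the Shapley value, no number of additional agents reduces the error below $\frac13$. For the Banzhaf index, we find the exact optimum for each number of agents. It tends to $\frac{14}{37}$, and it is attained by super-increasing weights. These are the values conjectured in~\cite[Conjecture~1]{Kurz12}.

\subsection{Related Work}
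\label{sec:related}

Alon and Edelman~\cite{AE} bound the distance between the two Banzhaf vectors by $\frac{(2k+1)\eps}{1-(k+1)\eps}+\eps$, assuming $\eps<\frac1{k+1}$. Kurz~\cite{Kurz16} improves this to $(2k+2)\eps$. For the target $(\frac34,\frac14,0,\dots,0)$ these results give lower bounds of $\frac19$ and $\frac18$ on the Banzhaf error. We know of no earlier positive lower bound on the Shapley error that holds for all $n$. The values $\frac13$ and $\frac{14}{37}$ were inferred from integer programming computations, which cover simple games with up to $15$ and $11$ agents respectively~\cite{Kurz12}; see also~\cite{KN,Kurz14}.

In the positive direction, Neyman~\cite{Neyman} shows that the Shapley values approach the weights when all weights are small and the quota is not extreme. Targets without large entries are therefore easy to approximate. De, Diakonikolas and Servedio~\cite{DDS} give an algorithm for targets that are close to the Shapley vector of a suitable weighted game.

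Several of our tools have precedents. Handing one agent's vote to another is a proxy agreement in the sense of Haller~\cite{Haller}. Brakensiek, Guruswami and Sandeep~\cite{BGS} study Shapley values under a random pairing of the variables of a monotone function, and show that a large value tends to remain non-negligible. We need a different process, because we must preserve the entire vector. Our main estimate is a relative of the level-two inequalities of Fourier analysis~\cite{Talagrand,ODonnell}, and it uses the standard technique of decoupling a quadratic form.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{General notation}
We write $[n]=\{1,\dots,n\}$ and identify a set with its indicator vector. The all-ones vector is $\one$. Shorter vectors are padded with zeros when compared with longer ones. For a matrix, $\|\cdot\|_F$ is the Frobenius norm. The letters $C,C'$ denote absolute constants, which may change from line to line.

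We let $\E_p$ be expectation over a vector $x$ of independent bits, each equal to $1$ with probability $p$. Put
\[
\rho=\sqrt{p(1-p)},\qquad \chi_i=(x_i-p)/\rho .
\]
The $\chi_i$ are independent, with mean $0$ and variance $1$. Integrals over $p$ range over $(0,1)$.

\paragraph{Simple games}
A \emph{simple game} is a monotone function $v\colon\{0,1\}^n\to\{0,1\}$ with $v(\emptyset)=0$ and $v([n])=1$. It is \emph{weighted} if there are weights $w_i\ge0$ and a quota $q$ such that $v(x)=1$ exactly when $\sum_iw_ix_i\ge q$. Weights are \emph{super-increasing} if each exceeds the sum of all later ones. Let $\partial_iv$ be the value of $v$ with $x_i=1$ minus its value with $x_i=0$. Agent $i$ is \emph{null} if $\partial_iv$ vanishes identically.

\paragraph{Power indices}
The \emph{Shapley value}, or Shapley--Shubik index~\cite{SS}, is
\begin{equation}\label{eq:owen}
\begin{aligned}
\sv_i(v)&=\sum_{S\subseteq[n]\setminus\{i\}}\frac{|S|!\,(n-1-|S|)!}{n!}\,\partial_iv(S)\\
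&=\int\E_p[\partial_iv]\,dp=\int\E_p\Big[v\cdot\frac{x_i-p}{\rho^2}\Big]dp ,
\end{aligned}
\end{equation}
where the integral form is due to Owen~\cite{Owen}. The \emph{Banzhaf index} is $\beta_i(v)=I_i(v)/I(v)$, where $I_i(v)=\E_{1/2}[\partial_iv]$ and $I(v)=\sum_iI_i(v)$. Both $\sv(v)$ and $\beta(v)$ are probability vectors.

\paragraph{Monotone functions}
Let $g\colon\{0,1\}^d\to\{0,1\}$ be monotone and let $F(p)=\E_p[g]$. We use the following classical facts. The first three appear in~\cite[Sections~2.4--2.5]{Grimmett}.
\begin{enumerate}
\item[(F1)] $F'(p)=\sum_i\E_p[\partial_ig]$.
\item[(F2)] $F(p)(1-F(p))\le\rho^2F'(p)$.
\item[(F3)] If $g$ is not constant, then $\ln F(p)/\ln p$ is non-increasing on $(0,1)$.
\item[(F4)] Let $\tau(y)=\sum_{j\ge0}2^{-j}\operatorname{dist}(2^jy,\mathbb Z)$ be the Takagi function. Then $I(g)\ge2\tau(F(\frac12))$. Equality holds when $g$ is a threshold function with weights $2^{d-1},\dots,2,1$. This is Harper's edge-isoperimetric theorem~\cite{Harper,Hart}; for the formulation through $\tau$ see~\cite{Guu,Lev}.
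\end{enumerate}
We also use a consequence of hypercontractivity~\cite[Theorem~10.21]{ODonnell}.
\begin{enumerate}
\item[(F5)] A polynomial $Q(x)$ of degree at most $2$ satisfies $(\E_pQ^4)^{1/4}\le\frac3\rho(\E_pQ^2)^{1/2}$.
\end{enumerate}

\paragraph{Large and small agents}
Fix a simple game $v$ and $1\le k<n$. We call the agents in $K=[k]$ \emph{large} and the others \emph{small}; no assumption is made on their individual values. Let
\[
\eps=\sum_{j>k}\sv_j(v).
\]
For $T\subseteq K$ we always write $a=|T|$ and $b=k-a$. Inside $\E_p$, the set $T$ is the one with indicator $x_K=(x_1,\dots,x_k)$. Let $g_T$ be the function of the small agents obtained from $v$ by fixing $x_K=T$, and let $F_T(p)=\E_p[g_T]$. By~\eqref{eq:owen} and (F1),
\begin{equation}\label{eq:epsT}
\eps=\sum_{T\subseteq K}\eps_T,\qquad\text{where }\ \eps_T=\int p^a(1-p)^bF_T'(p)\,dp\ge0 .
\end{equation}
If $\eps=0$ then the small agents are null, and deleting them changes no value. We therefore assume $\eps>0$ in Sections~\ref{sec:few} and~\ref{sec:general}.

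\section{An Overview of our Results}
\label{sec:overview}

\paragraph{Random Delegation: Few Large Agents}
We remove the small agents one at a time, starting from the last. Each gives all the votes it currently holds to a uniformly random remaining agent, large or small. In expectation, this splits the power of the small agents exactly equally among the large ones (Lemma~\ref{lem:mean}). Moreover, the final status of a coalition $T$ can be uncertain only to the extent that small agents are pivotal alongside $T$ (Lemma~\ref{lem:var}). Together these facts give the bound $(2k+2)\eps$ (Theorem~\ref{thm:few}).

\paragraph{Random Delegation: the General Case}
For large $k$, the errors caused by different coalitions cancel. To see this, we follow the process as a martingale, each of whose increments is a random column of a matrix of second-order correlations. Estimating this matrix gives the bound $C\eps\ln(e/\eps)$ (Theorem~\ref{thm:general}). A single family of weighted games shows that both bounds are of optimal order (Theorem~\ref{thm:lower}).

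\paragraph{Two Large Agents}
When $k=2$, the game is described by four monotone functions, and sharp inequalities for these functions give exact answers (Theorems~\ref{thm:third} and~\ref{thm:banzhaf}). In particular, the constant $\frac{14}{37}$ comes from the value $\tau(\frac3{20})=\frac7{15}$.

\section{Random Delegation: Few Large Agents}
\label{sec:few}

Let $J_{n-1},\dots,J_k$ be independent, with $J_m$ uniform on $[m]$. Set $v_n=v$, and for $m=n-1,\dots,k$ define
\[
v_m(x_1,\dots,x_m)=v_{m+1}(x_1,\dots,x_m,x_{J_m}).
\]
Each $v_m$ is a simple game on $[m]$. If $v_{m+1}$ is weighted then so is $v_m$, since we may add the weight of agent $m+1$ to that of agent $J_m$. Let $\cF_m$ be the $\sigma$-algebra generated by $J_{n-1},\dots,J_m$, with $\cF_n$ trivial. An expectation $\E$ without a subscript is over these choices.

\begin{theorem}\label{thm:few}
We have $\E\|\sv(v)-\sv(v_k)\|_1\le(2k+2)\eps$. In particular, some simple game on $K$, weighted if $v$ is weighted, has its Shapley vector within distance $(2k+2)\eps$ of $\sv(v)$.
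\end{theorem}

The proof computes the mean of $\sv(v_k)$ and then bounds the deviation from it coalition by coalition. Let $B(a,b)=\frac{(a-1)!(b-1)!}{(a+b-1)!}$, and let $c_T\in\R^k$ be the indicator vector of $T$ minus $\frac ak\one$. Thus $\|c_T\|_1=2ab/k$. Collecting the coefficient of each coalition in~\eqref{eq:owen} shows that every simple game $u$ on $K$ satisfies
\begin{equation}\label{eq:linear}
\sv(u)=\tfrac1k\one+\sum_{\emptyset\ne T\subsetneq K}B(a,b)\,u(T)\,c_T .
\end{equation}

\begin{lemma}\label{lem:mean}
For $\emptyset\ne T\subsetneq K$ and $k\le m\le n$,
\begin{equation}\label{eq:polya}
B(a,b)\,\E[v_k(T)\mid\cF_m]=\int\frac{p^a(1-p)^b}{\rho^2}\,\E_p[v_m\mid x_K=T]\,dp .
\end{equation}
Furthermore, $\E[\sv_i(v_k)]=\sv_i(v)+\eps/k$ for every $i\in K$.
\end{lemma}
\begin{proof}
Define a random string by $X_K=T$ and $X_{j+1}=X_{J_j}$ for $j=k,\dots,m-1$. It is independent of $\cF_m$, and $v_k(T)=v_m(X)$. The bits $X_{k+1},\dots,X_m$ are the draws from a P\'olya urn that starts with $a$ ones and $b$ zeros. So they can be generated by choosing $p$ with density $p^{a-1}(1-p)^{b-1}/B(a,b)$, and then choosing independent bits with mean $p$. This proves~\eqref{eq:polya}.

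Take $m=n$ and substitute in~\eqref{eq:linear}. Since $c_\emptyset=c_K=0$, we get
\[
\E[\sv_i(v_k)]=\frac1k+\int\E_p\Big[v\cdot\frac{x_i-a/k}{\rho^2}\Big]dp .
\]
Comparing with~\eqref{eq:owen}, we see that $\E[\sv_i(v_k)]-\sv_i(v)$ is the same for all $i\in K$. These $k$ differences sum to $1-(1-\eps)=\eps$.
\qed\end{proof}

\begin{lemma}\label{lem:var}
Let $\emptyset\ne T\subsetneq K$ and $G_T=\E[v_k(T)]$. Then
\[
\E\big\|B(a,b)\,(v_k(T)-G_T)\,c_T\big\|_1\le\frac{8ab}k\,\eps_T .
\]
\end{lemma}
\begin{proof}
The left-hand side equals $\frac{4ab}kB(a,b)G_T(1-G_T)$. If $g_T$ is constant, it vanishes. Otherwise $F=F_T$ is a continuous distribution function on $[0,1]$.

Let $H$ be the distribution function with density $p^{a-1}(1-p)^{b-1}/B(a,b)$. Then $H(p)$ is the probability that at least $a$ out of $k-1$ independent bits of mean $p$ equal $1$. Hence (F2) applies to both $F$ and $H$.

Take independent random variables $Y,Y'\sim F$ and $P,P'\sim H$. By~\eqref{eq:polya}, $G_T=\Pr[Y\le P]$. Splitting according to whether $P<Y'$, we obtain
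\begin{align*}
G_T(1-G_T)&=\Pr[Y\le P,\ P'<Y']\\
&\le\Pr[Y\le P<Y']+\Pr[P'<Y'\le P]\\
&=\int F(1-F)H'\,dp+\int H(1-H)F'\,dp\\
&\le2\int\rho^2F'H'\,dp=\frac{2\eps_T}{B(a,b)},
\end{align*}
as required.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:few}]
By Lemma~\ref{lem:mean}, $\|\sv(v)-\E\sv(v_k)\|_1=2\eps$: the large agents gain $\eps$ and the small agents lose $\eps$. Since $ab/k\le k/4$, Lemma~\ref{lem:var} together with~\eqref{eq:epsT} and~\eqref{eq:linear} gives $\E\|\sv(v_k)-\E\sv(v_k)\|_1\le2k\eps$.
\qed\end{proof}

\section{Random Delegation: the General Case}
\label{sec:general}

We now remove the dependence on $k$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, for all $n$, $k$ and $v$,
\[
\E\|\sv(v)-\sv(v_k)\|_1\le C\eps\ln(e/\eps).
\]
\end{theorem}

Let $L=2+\log_2(1/\eps)$, and call $T\subseteq K$ \emph{central} if $\min\{a,b\}\ge L$. Lemma~\ref{lem:var} already handles the other coalitions, because $ab/k\le\min\{a,b\}$. For the central ones we split each delegation step into two parts. The first parts are small enough to be added up in $\ell_1$. The second parts are small in $\ell_2$, and they cancel across steps. The split is provided by the following lemma, which is proved in Appendix~\ref{app:split}.

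\begin{lemma}\label{lem:split}
Let $m\ge k$, and let $h\colon\{0,1\}^m\to\{0,1\}$ vanish unless $x_K$ is central. Suppose that $\int\E_p[h]\,dp\le\alpha$, and define a $k\times m$ matrix by
\[
M_{ij}=\int\E_p[h\chi_i\chi_j]\,dp .
\]
Then $M=M'+M''$, where
\[
\sum_{i,j}|M'_{ij}|\le C\sqrt{km}\;\alpha\ln(e/\eps)
\qquad\text{and}\qquad
\|M''\|_F^2\le C\eps\alpha .
\]
\end{lemma}

We apply it with $\alpha$ equal to $\alpha_m=\sv_{m+1}(v_{m+1})$, the value of agent $m+1$ just before it is removed. An agent may have inherited power by that time, but the total is under control.

\begin{lemma}\label{lem:budget}
We have $\sum_{m=k}^{n-1}\sqrt{k/m}\;\E[\alpha_m]\le3\eps$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:mean}, with $m+1$ in place of $k$, gives $\E[\alpha_m]\le\sv_{m+1}(v)+\frac{\eps}{m+1}$; for $m+1=n$ this is trivial. The first terms contribute at most $\eps$. The second terms contribute at most $2\eps$, since $\frac1{\sqrt m\,(m+1)}\le\frac2{\sqrt m}-\frac2{\sqrt{m+1}}$.
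\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
Let $\kappa(x)$ be the indicator that $x_K$ is central, and define
\[
\Psi_m=\E\Big[\sum_{T\text{ central}}B(a,b)\,v_k(T)\,c_T\Bigm|\cF_m\Big]
=\int\E_p\Big[\frac{v_m\,\kappa\,c_T}{\rho^2}\Big]dp ,
\]
where the equality follows from~\eqref{eq:polya}. The sequence $\Psi_n,\dots,\Psi_k$ is a martingale. By~\eqref{eq:linear} and Lemmas~\ref{lem:mean} and~\ref{lem:var},
\begin{equation}\label{eq:reduce}
\E\|\sv(v)-\sv(v_k)\|_1\le2\eps+8L\eps+\E\|\Psi_k-\Psi_n\|_1 .
\end{equation}

Fix $k\le m<n$ and condition on $\cF_{m+1}$. Let $h=\kappa\cdot\partial_{m+1}v_{m+1}$, a function of $x\in\{0,1\}^m$. By~\eqref{eq:owen}, $\int\E_p[h]\,dp\le\alpha_m$. Let $M=M'+M''$ be the matrices of Lemma~\ref{lem:split}. We have
\[
v_m(x)=v_{m+1}(x,0)+x_{J_m}\,\partial_{m+1}v_{m+1}(x),
\]
and averaging $v_{m+1}$ over its last bit gives the same expression with $p$ in place of $x_{J_m}$. Also $c_T=\rho\,\Pi\chi_K$, where $\Pi$ is the orthogonal projection of $\R^k$ onto $\one^\perp$. Therefore
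\[
\Psi_m-\Psi_{m+1}=\int\E_p\big[h\,\chi_{J_m}\,\Pi\chi_K\big]\,dp=\Pi M_{\bullet J_m},
\]
where $M_{\bullet j}$ is the $j$th column of $M$.

Let $D'_m$ be $M'_{\bullet J_m}$ minus the average column of $M'$, and define $D''_m$ likewise. Since $\Psi_m-\Psi_{m+1}$ has conditional mean zero, it equals $\Pi(D'_m+D''_m)$. Lemma~\ref{lem:split} gives
\begin{align*}
\E\big[\|D'_m\|_1\bigm|\cF_{m+1}\big]&\le2C\sqrt{k/m}\;\alpha_m\ln(e/\eps),\\
\E\big[\|D''_m\|_2^2\bigm|\cF_{m+1}\big]&\le C\eps\alpha_m/m .
\end{align*}
By Lemma~\ref{lem:budget}, $\E\|\sum_mD'_m\|_1\le6C\eps\ln(e/\eps)$. The $D''_m$ are martingale differences in $\R^k$, so they are orthogonal, and
\[
\E\Big\|\sum_mD''_m\Big\|_1\le\Big(k\sum_m\E\|D''_m\|_2^2\Big)^{1/2}
\le\Big(C\eps\sum_m\frac km\,\E[\alpha_m]\Big)^{1/2}\le\sqrt{3C}\,\eps .
\]
Finally, $\Pi$ increases $\ell_1$ norms by a factor of at most $2$. Substituting in~\eqref{eq:reduce} completes the proof.
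\qed\end{proof}

For the inverse problem, the two theorems limit what additional agents can achieve.

\begin{corollary}\label{cor:target}
Let $\sigma$ be a probability vector on $[k]$, and let $\Delta>0$ be its distance from the nearest Shapley vector of a $k$-agent simple game. Then every simple game $v$ with $n\ge k$ agents satisfies
\[
\|\sv(v)-\sigma\|_1\ge\max\Big\{\frac{\Delta}{k+2},\ \frac{\Delta}{C\ln(2e/\Delta)}\Big\}.
\]
The same holds with ``weighted game'' in place of ``simple game'' throughout.
\end{corollary}
\begin{proof}
Let $D=\|\sv(v)-\sigma\|_1$. We may assume $D<\Delta$, so that $n>k$ and $0<\eps\le D/2$. Theorem~\ref{thm:few} gives $\Delta\le D+(2k+2)\eps\le(k+2)D$. Theorem~\ref{thm:general} gives $\Delta\le C'D\ln(2e/D)$. Thus $t=\Delta/D$ satisfies $t\le C'(\ln(2e/\Delta)+\ln t)$, which implies $t\le C\ln(2e/\Delta)$.
\qed\end{proof}

As an application, Kurz~\cite{Kurz20} asks how well weighted games approximate the power vectors of \emph{complete} games, those whose agents are totally preordered by desirability. His computations suggested that the worst-case error might decrease with the number of agents. His enumeration also yields a complete game with $7$ agents whose Shapley vector is at distance more than $0.066$ from that of every weighted game with $7$ agents. Adding null agents preserves completeness. Given that enumeration, Corollary~\ref{cor:target} shows that the worst-case error exceeds $0.007$ for every $n\ge7$, so it does not tend to zero.

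\subsection{Can a Different Reduction Do Better?}

Neither $k$ in Theorem~\ref{thm:few} nor $\ln(e/\eps)$ in Theorem~\ref{thm:general} can be replaced by a function of smaller order, however the $k$-agent game is chosen.

\begin{theorem}\label{thm:lower}
For every even $k$ there is a weighted game $v$ with $k+1$ agents and $0<\eps\le2^{-k}$ such that every simple game $u$ on $K$ satisfies
\[
\|\sv(v)-\sv(u)\|_1\ge\max\big\{\tfrac14(2k+2),\ \tfrac12\ln(e/\eps)\big\}\cdot\eps .
\]
\end{theorem}
\begin{proof}
Let $k=2r$. Give weight $r+1$ to the first $r$ agents and weight $1$ to the other $r+1$, and let the quota be $r+1$. An agent of weight $1$ is pivotal only for the set of the other $r$ such agents. Hence each of them has value $\eps=r!\,r!/(2r+1)!$. Increasing $r$ by one multiplies $1/\eps$ by a factor between $4$ and $6$, so $4^r\le1/\eps\le6^r$.

By~\eqref{eq:owen}, an agent of $u$ has value either $0$ or at least $r!\,(r-1)!/(2r)!>2\eps$. So each of the $r+1$ light agents contributes at least $\eps$ to the distance. It remains to note that $2k+2\le4(r+1)$ and $\ln(e/\eps)\le2(r+1)$.
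\qed\end{proof}

\section{Two Large Agents}
\label{sec:two}

Throughout this section $k=2$, $n\ge3$ and $\sigma=(\frac34,\frac14,0,\dots,0)$. We abbreviate subscripts, writing $F_1$ for $F_{\{1\}}$ and $F_{12}$ for $F_{\{1,2\}}$. For probability vectors $\xi$ and $\zeta$, with $\zeta$ supported on $\{1,2\}$, we have
\begin{equation}\label{eq:tv}
\|\xi-\zeta\|_1=2\sum_i\max\{\zeta_i-\xi_i,0\}\ge2\max\{\zeta_1-\xi_1,\ \zeta_2-\xi_2,\ 1-\xi_1-\xi_2\}.
\end{equation}

\subsection{The Shapley Value}

\begin{theorem}\label{thm:third}
For every $n\ge3$, the minimum of $\|\sv(v)-\sigma\|_1$ over simple games with $n$ agents is $\frac13$. It is attained by a weighted game.
\end{theorem}

The idea is that if the small agents have little power, then each of $F_1$ and $F_2$ is close to a constant, in a sense that we can quantify sharply. For $i\in\{1,2\}$ let
\[
A_i=\int p\,(1-F_i)\,dp,\qquad Z_i=\int(1-p)\,F_i\,dp .
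\]
Integrating by parts in~\eqref{eq:epsT} gives $\eps_i=\int(2p-1)F_i\,dp=\frac12-A_i-Z_i$.

\begin{lemma}\label{lem:dichotomy}
If $\eps_i<\frac16$, then $\min\{A_i,Z_i\}\le\eps_i/2$.
\end{lemma}
\begin{proof}
We drop the index from $F$, $A$ and $Z$. If $F$ is constant then $\min\{A,Z\}=0$, so assume it is not. Replacing $g_i(x)$ by $1-g_i(\one-x)$ exchanges $A$ and $Z$. We may thus assume $0<Z\le A$, and in particular $Z\le\frac14$. Choose $c>0$ with
\[
Z=\frac1{(c+1)(c+2)}=\int(1-p)\,p^c\,dp .
\]
The function $(1-p)(F(p)-p^c)$ has integral zero. By (F3), it is non-positive up to some point and non-negative after it. Multiplying it by the increasing function $\frac p{1-p}$ therefore gives a non-negative integral; that is, $\int pF\,dp\ge\frac1{c+2}$. Consequently
\[
A\le\frac c{2(c+2)}\qquad\text{and}\qquad\eps_i=\int pF\,dp-Z\ge cZ .
\]
The first inequality and $Z\le A$ force $c\ge1$. For $1\le c\le2$ we have $cZ\ge\frac16$, which is excluded. So $c>2$, and $Z\le\eps_i/2$.
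\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:third}]
The game with weights $2,1,1,0,\dots,0$ and quota $3$ attains $\frac13$. Suppose that some game has distance less than $\frac13$. By~\eqref{eq:tv}, $\sv_1>\frac7{12}$, $\sv_2>\frac1{12}$ and $\eps_1+\eps_2\le\eps<\frac16$. By~\eqref{eq:owen},
\[
\sv_1=\int\big((1-p)(F_1-F_\emptyset)+p\,(F_{12}-F_2)\big)\,dp\le Z_1+A_2 ,
\]
and likewise $\sv_2\le Z_2+A_1$. All four quantities on the right are at most $\frac12$. So if $Z_1\le\eps_1/2$ or $A_2\le\eps_2/2$, then $\sv_1<\frac7{12}$. Otherwise Lemma~\ref{lem:dichotomy} gives $A_1\le\eps_1/2$ and $Z_2\le\eps_2/2$, and then $\sv_2<\frac1{12}$. Both cases are contradictory.
\qed\end{proof}

\subsection{The Banzhaf Index}

Let $m=\lceil n/2\rceil$ and $\eta=4^{2-m}$, and define
\[
\lambda_n=\frac{28+2\eta}{74+\eta}\quad\text{for even }m,
\qquad
\lambda_n=\frac{56+\eta}{148-22\eta}\quad\text{for odd }m .
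\]
For $m=2,\dots,6$ these values are $\frac25,\frac{15}{38},\frac{30}{79},\frac{239}{630},\frac{478}{1263}$, and they decrease to $\frac{14}{37}$. Dividing numerator and denominator by $15\eta$ gives the integers $k_m$ and $l_m$ that are defined recursively in~\cite[Conjecture~1]{Kurz12}.

\begin{theorem}\label{thm:banzhaf}
For every $n\ge3$, the minimum of $\|\beta(v)-\sigma\|_1$ over simple games with $n$ agents is $\lambda_n$. For $n\ge5$ it is attained by the super-increasing weights $2^{n-1},\dots,2,1$ with a suitable quota.
\end{theorem}

The main step reduces all simple games to a one-parameter family. We use some elementary properties of $\tau$. It is even, $1$-periodic and subadditive, because each term of its series is. The first two terms show that
\begin{equation}\label{eq:taulow}
\tau(y)\ge\min\{2y,\ \tfrac12,\ 2-2y\}\qquad(0\le y\le1).
\end{equation}

\begin{lemma}\label{lem:oneparam}
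Suppose that $\beta_1(v)>\frac12$ and $\beta_1(v)+\beta_2(v)>\frac45$. Then there is a multiple $y\in[0,\frac14)$ of $2^{2-n}$ such that
\[
\beta_2(v)\le\frac y{2+\tau(y)}\qquad\text{and}\qquad1-\beta_1(v)-\beta_2(v)\ge\frac{\tau(y)}{2+\tau(y)} .
\]
Conversely, for every multiple $y\in(0,\frac14)$ of $2^{2-n}$, the weights $2^{n-1},\dots,2,1$ with quota $2^{n-1}+2^{n-2}y$ satisfy both relations with equality.
\end{lemma}
\begin{proof}
Let $\mu_T=F_T(\frac12)$, which is a multiple of $2^{2-n}$. Put
\[
s=\mu_{12}-\mu_\emptyset,\qquad r=\mu_1-\mu_2,\qquad t=2\sum_{j>2}I_j(v).
\]
Then $2I_1(v)=s+r$ and $2I_2(v)=s-r$, so
\[
\beta_1=\frac{s+r}{2s+t},\qquad\beta_2=\frac{s-r}{2s+t},\qquad1-\beta_1-\beta_2=\frac t{2s+t}.
\]
By (F4) and the properties of $\tau$,
\[
t=\tfrac12\sum_TI(g_T)\ge\sum_T\tau(\mu_T)\ge\tau(s)+\tau(r).
\]
The hypotheses give $0<r\le s\le1$ and $t<s/2$. From $\tau(s)<s/2$ and~\eqref{eq:taulow} we get $s>\frac34$. Hence $\tau(s)\ge2-2s$, and so $2s+t\ge2+\tau(r)$.

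Since $\tau(r)<\frac12$, either $r<\frac14$ or $r>\frac34$. In the first case $\beta_1\le\frac{1+r}{2+2r}=\frac12$, contrary to the hypothesis. So $y=1-r$ lies in $[0,\frac14)$, and $\tau(y)=\tau(r)$. The bound on $\beta_2$ follows from $s-r\le y$. The other bound follows from $s\le1$ and $t\ge\tau(y)$.

In the game of the converse, $\mu_\emptyset=\mu_2=0$, $\mu_{12}=1$ and $\mu_1=1-y$. Equality in (F4) gives $t=\tau(y)$.
\qed\end{proof}

It remains to optimize over $y$. The optimal $y$ turns out to be the multiple of $2^{2-n}$ nearest to $\frac3{20}$. Appendix~\ref{app:takagi} carries out this calculation using the self-similarity of $\tau$, and so proves Theorem~\ref{thm:banzhaf}.

Kurz~\cite[Conjecture~2]{Kurz12} also conjectured that $\sigma$ is a worst-case target, so that every target is within $\lambda_n$ of a Banzhaf vector. Since $\lambda_n<\frac25$ for $n\ge5$, the next result shows that this is false.

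\begin{proposition}\label{pro:worse}
For every $n\ge3$, the distance from $(\frac7{10},\frac3{10},0,\dots,0)$ to the nearest Banzhaf vector of a simple game with $n$ agents is $\frac25$.
\end{proposition}
\begin{proof}
The vector $(\frac12,\frac12,0,\dots,0)$ attains $\frac25$. By~\eqref{eq:tv}, a smaller distance would force $\beta_1>\frac12$, $\beta_1+\beta_2>\frac45$ and $\beta_2>\frac1{10}$. But then Lemma~\ref{lem:oneparam} and~\eqref{eq:taulow} give $\beta_2\le\frac y{2+2y}<\frac1{10}$.
\qed\end{proof}

\section{Conclusions and Future Work}

We have shown that agents with little total Shapley value can be removed from any simple game at a small cost to the power vector, and we have found the optimal order of this cost in each of the two parameters. A target with finitely many nonzero entries can therefore be approximated arbitrarily well only if the agents in its support can already realize it exactly.

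Two questions remain. First, the Shapley part of~\cite[Conjecture~2]{Kurz12} asserts that, for $n\ge3$, every target is within $\frac13$ of the Shapley vector of a weighted game. Theorem~\ref{thm:third} shows that no smaller constant is possible, but we have not proved the upper bound. Second, we do not know whether the normalized Banzhaf index satisfies a bound as strong as Theorem~\ref{thm:general}.

\appendix

\section{Missing Proofs from Section~\ref{sec:general}}
\label{app:split}

\subsection{Proof of Lemma~\ref{lem:split}}

We may assume that $\alpha=\int\E_p[h]\,dp$ and that $\alpha>0$. Then $\alpha\le1$, and some central set exists, so $k\ge4$. Call $x$ \emph{typical for $p$} if $a\le8kp$ and $b\le8k(1-p)$. For such $x$,
\begin{equation}\label{eq:typical}
\|\chi_K\|_2^2=a\,\frac{1-p}p+b\,\frac p{1-p}\le8k,
\qquad
\|\chi_K\|_1=\frac{a(1-p)+bp}\rho\le16k\rho .
\end{equation}
Write
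\[
M=M^{\mathrm{at}}+M^{\mathrm{diag}}+M^{\mathrm{off}},
\]
where the three matrices collect, respectively, the contribution of atypical $x$, that of typical $x$ to the entries with $i=j$, and that of typical $x$ to the entries with $i\ne j$. By~\eqref{eq:typical},
\begin{equation}\label{eq:diag}
\sum_{i,j}|M^{\mathrm{diag}}_{ij}|\le8k\alpha\le8\sqrt{km}\,\alpha .
\end{equation}
We bound the other two matrices in three steps. For a $k\times m$ matrix $W$, let $Q_W=\sum_{i,j}W_{ij}\chi_i\chi_j$. Let $f_p$ be $h$ times the indicator of being typical for $p$, and let $\gamma=\gamma(p)=\E_p[f_p]$. Thus $\int\gamma\,dp\le\alpha$.

\begin{lemma}\label{lem:atypical}
We have $\|M^{\mathrm{at}}\|_F^2\le C\eps\alpha$.
\end{lemma}
\begin{proof}
Let $\|W\|_F=1$. By the Cauchy--Schwarz inequality,
\[
\langle W,M^{\mathrm{at}}\rangle^2\le\alpha\int\E_p\big[Q_W^2\,;\ x\text{ atypical},\ x_K\text{ central}\big]\,dp .
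\]
It suffices to show that the integral is at most $C\eps$. We treat the region $a>8kp$. The region $b>8k(1-p)$ is symmetric under $(x,p)\mapsto(\one-x,1-p)$.

Condition on $a$, where $a>8kp$, so that $p<\frac18$. Then $\|\chi_K\|_2^2$ is a constant, and it is at most $2a/p$. Let $\Sigma=\E_p[\chi\chi^{\mathsf T}\mid a]$. This matrix is block diagonal, and it is the identity on the coordinates outside $K$. Its block on $K$ is invariant under permutations. The eigenvalue of this block on $\one$ is
\[
\frac{(a-kp)^2}{k\rho^2}\le\frac{2a^2}{kp},
\]
and, by considering the trace, its eigenvalue on $\one^\perp$ is at most $\frac{2a}{(k-1)p}$. Hence every eigenvalue of $\Sigma$ is at most $4a^2/(kp)$, and
\[
\E_p[Q_W^2\mid a]\le\|\chi_K\|_2^2\;\E_p\big[\|W\chi\|_2^2\bigm|a\big]\le\frac{8a^3}{kp^2}.
\]
The probability of a given value of $a$ is at most $(kp)^a/a!$. For $a\ge2$,
\[
\int_0^{a/(8k)}\frac{(kp)^a}{a!}\cdot\frac{8a^3}{kp^2}\,dp
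=\frac{64a^2}{a-1}\cdot\frac{(a/8)^a}{a!}
\le128a\Big(\frac e8\Big)^a\le C2^{-a}.
\]
Summing over $a\ge L=2+\log_2(1/\eps)$ gives at most $C\eps$.
\qed\end{proof}

\begin{lemma}\label{lem:offtwo}
We have $\|M^{\mathrm{off}}\|_F^2\le C\alpha^{5/4}$.
\end{lemma}
\begin{proof}
Let $\|W\|_F=1$, with $W_{ii}=0$ for all $i\in K$. The products $\chi_i\chi_j$ with $i<j$ are orthonormal, so $\E_p[Q_W^2]\le2$. By H\"older's inequality and (F5),
\[
\E_p[f_pQ_W]\le\sqrt2\,\min\{\gamma^{1/2},\ 3\gamma^{3/4}/\rho\}\le\sqrt6\,\gamma^{5/8}\rho^{-1/2},
\]
where we bounded the minimum by the geometric mean. A second application of H\"older's inequality gives
\[
\langle W,M^{\mathrm{off}}\rangle\le\sqrt6\,\alpha^{5/8}\Big(\int\big(p(1-p)\big)^{-2/3}dp\Big)^{3/8}=C\alpha^{5/8}.
\]
Taking the supremum over $W$ proves the lemma.
\qed\end{proof}

\begin{lemma}\label{lem:offone}
We have $\sum_{i,j}|M^{\mathrm{off}}_{ij}|\le64\sqrt{km}\;\alpha\ln(e/\alpha)$.
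\end{lemma}
\begin{proof}
Fix $p$ with $\gamma>0$, and let $N_{ij}=\E_p[f_p\chi_i\chi_j]$. The function $t\ln(e/t)$ is concave and increasing on $[0,1]$. So it suffices to prove that
\begin{equation}\label{eq:pointwise}
\sum_{i\in K}\sum_{j\ne i}|N_{ij}|\le64\sqrt{km}\;\gamma\ln(e/\gamma).
\end{equation}

Let $i\in K$ and $j\ne i$. A uniformly random subset of $K$ contains $i$ and omits $j$ with probability at least $\frac14$. Hence there is a set $S\subseteq K$ for which the left-hand side of~\eqref{eq:pointwise} is at most $4\,\E_p[f_pQ]$, where
\[
Q=\sum_{j\in[m]\setminus S}Y_j\chi_j,\qquad Y_j=\sum_{i\in S}\operatorname{sgn}(N_{ij})\,\chi_i .
\]
Let $\mathcal E$ be the event that $\sum_{i\in S}|\chi_i|\le16k\rho$. It depends only on $x_S$. By~\eqref{eq:typical}, it holds whenever $f_p\ne0$.

We have $|\chi_j|\le1/\rho$, and $e^z\le1+z+z^2$ for $|z|\le1$. Therefore
\begin{equation}\label{eq:mgf}
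\E_p[e^{t\chi_j}]\le e^{t^2}\qquad(|t|\le\rho).
\end{equation}
Let $\theta=1/(16\sqrt{km})$. On $\mathcal E$ we have $|\theta Y_j|\le\rho$. Conditioning on $x_S$ and applying~\eqref{eq:mgf} gives
\begin{equation}\label{eq:decoupled}
\E_p[e^{\theta Q};\mathcal E]\le\E_p\Big[\exp\Big(\frac1m\sum_{j\notin S}\frac{Y_j^2}{256k}\Big);\mathcal E\Big].
\end{equation}

For $0<y\le16k\rho$, Markov's inequality and~\eqref{eq:mgf} with $t=y/(16k)$ give
\[
\Pr[|Y_j|>y]\le2e^{-ty+kt^2}=2e^{-15y^2/(256k)}.
\]
Larger values of $|Y_j|$ do not occur on $\mathcal E$. Hence
\[
\E_p\big[e^{Y_j^2/(256k)};\mathcal E\big]\le1+\int_0^\infty e^z\cdot2e^{-15z}\,dz<2 .
\]
By convexity of the exponential, the right-hand side of~\eqref{eq:decoupled} is at most $2$.

Finally, Jensen's inequality for the probability measure with density $f_p/\gamma$ gives
\[
\frac{\theta\,\E_p[f_pQ]}\gamma\le\ln\frac{\E_p[f_pe^{\theta Q}]}\gamma\le\ln\frac2\gamma ,
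\]
which implies~\eqref{eq:pointwise}.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:split}]
If $\alpha\le\eps^4$, take $M'=M^{\mathrm{diag}}$ and $M''=M^{\mathrm{at}}+M^{\mathrm{off}}$. Since $\alpha^{5/4}\le\eps\alpha$, the bounds follow from~\eqref{eq:diag} and Lemmas~\ref{lem:atypical} and~\ref{lem:offtwo}.

If $\alpha>\eps^4$, take $M'=M^{\mathrm{diag}}+M^{\mathrm{off}}$ and $M''=M^{\mathrm{at}}$. Since $\ln(e/\alpha)\le4\ln(e/\eps)$, the bounds follow from~\eqref{eq:diag} and Lemmas~\ref{lem:atypical} and~\ref{lem:offone}.
\qed\end{proof}

\section{Missing Proofs from Section~\ref{sec:two}}
\label{app:takagi}

\subsection{Proof of Theorem~\ref{thm:banzhaf}}

Recall that $m=\lceil n/2\rceil$ and $\eta=4^{2-m}$. Define increasing functions on $[0,1]$ by
\[
\Lambda_+(t)=\frac{28+2t}{74+t},\qquad\Lambda_-(t)=\frac{56+t}{148-22t}.
\]
Thus $\lambda_n=\Lambda_+(\eta)$ for even $m$, and $\lambda_n=\Lambda_-(\eta)$ for odd $m$. Cross-multiplication shows that
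\begin{equation}\label{eq:compare}
\Lambda_+(t)\le\Lambda_-(t)\le\Lambda_+(4t)\qquad(0\le t\le\tfrac14).
\end{equation}
In particular, $\lambda_n\le\Lambda_+(1)=\frac25$.

\paragraph{Small cases}
Suppose that $\|\beta(v)-\sigma\|_1<\frac25$. By~\eqref{eq:tv}, Lemma~\ref{lem:oneparam} applies, and the number $y$ that it provides satisfies
\begin{equation}\label{eq:twobounds}
\|\beta(v)-\sigma\|_1\ge\max\Big\{\frac{2\tau(y)}{2+\tau(y)},\ \frac12-\frac{2y}{2+\tau(y)}\Big\}.
\end{equation}
For $n\in\{3,4\}$ we must have $y=0$, and~\eqref{eq:twobounds} is a contradiction. The game with weights $2,1,1$ and quota $3$ has Banzhaf vector $(\frac35,\frac15,\frac15)$, at distance $\frac25$. This settles these two cases. From now on $n\ge5$, so $\eta\le\frac14$.

\paragraph{Self-similarity}
Separating the first two terms of the series gives
\begin{align*}
\tau(y)&=2y+\tfrac14\tau(1-4y)&&(0\le y\le\tfrac14),\\
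\tau(z)&=\tfrac12+\tfrac14\tau(2-4z)&&(\tfrac14\le z\le\tfrac12).
\end{align*}
Let $y\in[0,\frac14)$ be a multiple of $2^{2-n}$, and write $y=\frac3{20}+\delta$. Then $\delta\ne0$. Set $z_1=1-4y$, and set $z_{j+1}=2-4z_j$ as long as $\frac14<z_j<\frac12$.

The number $z_j\in[0,1]$ is a multiple of $2^{2-n+2j}$, and the interval $(\frac14,\frac12)$ contains no multiple of $\frac14$. So the iteration stops at some $z=z_\ell$ with $1\le\ell\le m-2$. By induction,
\[
z_j-\tfrac25=(-4)^j\delta,\qquad\tau(y)=\tfrac7{15}+2\delta+4^{-j}\big(\tau(z_j)-\tfrac23\big).
\]
With $d(z)=\tau(z)-\frac23+2|z-\frac25|$, the case $j=\ell$ reads
\begin{equation}\label{eq:exact}
\tau(y)=\tfrac7{15}+2\delta-2|\delta|+4^{-\ell}d(z).
\end{equation}
By~\eqref{eq:taulow}, $d(z)\ge\frac4{30}$ on $[0,\frac14]$ and $d(z)\ge\frac1{30}$ on $[\frac12,1]$. Also $|z-\frac25|\ge\frac1{10}$ and $4^{-\ell}\ge\eta$, so $|\delta|\ge\eta/10$.

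\paragraph{The lower bound}
Suppose first that $\delta<0$. By~\eqref{eq:exact}, $\tau(y)\ge\frac7{15}-4|\delta|+\frac\eta{30}$. Hence
\[
\frac y{2+\tau(y)}\le\frac{\frac3{20}-|\delta|}{\frac{37}{15}-4|\delta|+\frac\eta{30}}\le\frac{9-6\eta}{148-22\eta},
\]
because the middle expression decreases in $|\delta|$ and $|\delta|\ge\eta/10$. By~\eqref{eq:twobounds} the distance is at least $\Lambda_-(\eta)$, and by~\eqref{eq:compare} this is at least $\lambda_n$.

Suppose next that $\delta>0$. Then $\tau(y)\ge\frac7{15}+\frac\eta{30}$, so by~\eqref{eq:twobounds} the distance is at least $\Lambda_+(\eta)$. This suffices for even $m$. For odd $m$ there are two possibilities. Either $\ell\le m-3$, and then $4^{-\ell}\ge4\eta$. Or $\ell=m-2$ is odd, and then $z<\frac25$, so $z\le\frac14$. In both cases $\tau(y)\ge\frac7{15}+\frac{4\eta}{30}$, and the distance is at least $\Lambda_+(4\eta)\ge\lambda_n$.

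\paragraph{Attainment}
Take $\delta=(-1)^m\eta/10$. Then $z_j=\frac25+\frac1{10}(-\frac14)^{m-2-j}$, so the iteration stops at $z_{m-2}=\frac12$, where $d(\frac12)=\frac1{30}$. Reversing the iteration shows that $y$ is a multiple of $2^{3-2m}$, and hence of $2^{2-n}$. The super-increasing game of Lemma~\ref{lem:oneparam} has
\[
\beta_1=\frac{2-y}{2+\tau(y)},\qquad\beta_2=\frac y{2+\tau(y)}<\frac14 .
\]
If $m$ is even, then $y>\frac3{20}$ and $\tau(y)=\frac7{15}+\frac\eta{30}$. So $\beta_1<\frac34$, and the distance is $2(1-\beta_1-\beta_2)=\Lambda_+(\eta)$. If $m$ is odd, then $y=\frac3{20}-\frac\eta{10}$ and $\tau(y)=\frac7{15}-\frac{11\eta}{30}$. So $\beta_1>\frac34$, and the distance is $2(\frac14-\beta_2)=\Lambda_-(\eta)$. In both cases it equals $\lambda_n$. \qed

\end{document}
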